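\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\Adam{{\'Ad\'am}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\CP{{\mathsf{C}_{=}\mathsf{P}}}
\newcommand\shP{{\#\mathsf{P}}}
\newcommand\NP{{\mathsf{NP}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Comparing sparse circulant graphs]{Comparing Sparse Circulant Graphs:
Isomorphism is Easy, Cospectrality is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study circulant graphs and digraphs of order $n$ and valency $k$,
each specified by writing $n$ and $k$ residues mod~$n$ in binary.  We
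prove that isomorphism can be decided deterministically in time
polynomial in $k$ and $\log n$, without factoring $n$.  Earlier general
algorithms take time polynomial in $n$.  We also prove that deciding
cospectrality is complete for the counting class $\CP$.  Hence, unless the
polynomial hierarchy collapses, cospectral circulants have no
characterization by short certificates, such as Muzychuk's theorem
provides for isomorphic ones.  Using vanishing sums of roots of unity, we
show that cospectrality can be decided in polynomial time when only
boundedly many primes up to $2k$ divide $n$.
\end{abstract}


\maketitle

\section{Introduction}

Write $\Z_n$ for $\Z/n\Z$, and let $S$ be a nonempty set of nonzero
elements of $\Z_n$.  The \emph{circulant} $X(n,S)$ is the digraph on the
vertex set $\Z_n$ with an arc from $y$ to $x$ whenever $x-y\in S$.  Its
\emph{valency} is $k=\#S$, and it is an undirected graph if $S=-S$.  Two
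circulants are \emph{cospectral} if their adjacency matrices have the
same eigenvalues, with the same multiplicities.

Circulants are used as models of communication networks, where $k$ is
typically far smaller than $n$.  Such a graph is described by about
$k\log_2 n$ bits, and an algorithm which visits every vertex can take time
exponential in the length of this description.  Throughout this paper,
circulants are given by $n$ and $S$ in binary, so \emph{polynomial time}
means deterministic time polynomial in $k$ and $\log n$.  In this
encoding the clique problem for circulants is $\NP$-hard \cite{CGV}.

We determine the complexity of the two basic ways of comparing
circulants.  Circulants of different orders or valencies are neither
isomorphic nor cospectral, so we always compare $X(n,S)$ and $X(n,T)$ with
$\#S=\#T=k$.

\begin{theorem}
\label{thm iso}
One can decide in polynomial time whether $X(n,S)$ and $X(n,T)$ are
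isomorphic.  If they are, one can find in polynomial time a formula for an
isomorphism, which can be evaluated at any vertex in polynomial time.
\end{theorem}

The factorization of $n$ is not part of the input.  For graphs given by
adjacency matrices, comparing spectra is a cheap first step in testing
isomorphism.  Here the roles are reversed.  Recall that a decision problem
lies in $\CP$ if there are two functions in $\shP$ which agree precisely
on its positive instances.

\begin{theorem}
\label{thm hard}
Deciding whether $X(n,S)$ and $X(n,T)$ are cospectral is $\CP$-complete
under polynomial-time many-one reductions.  This remains true for connected
undirected circulants of squarefree order, given along with the
factorization of $n$.
\end{theorem}

The difficulty comes entirely from the small prime factors of $n$.

\begin{theorem}
\label{thm few}
Let $\omega$ be the number of primes $p\le 2k$ dividing $n$.  One can
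decide whether $X(n,S)$ and $X(n,T)$ are cospectral in time
$(2k\log_2 n)^{O(\omega+1)}$.  In particular, this takes polynomial time
if $k$ is bounded or if $n$ is a prime power.
\end{theorem}

The isomorphism problem for circulants goes back to \Adam\ \cite{Adam},
who conjectured that $X(n,S)\cong X(n,T)$ only when $T=uS$ for a unit $u$.
Elspas and Turner \cite{ET} found counterexamples.  Muzychuk \cite{Muz}
and Evdokimov and Ponomarenko \cite{EP} gave isomorphism tests which take
time polynomial in $n$.  Muzychuk's test rests on a criterion in which
units are replaced by generalized multipliers, of which there can be as
many as $\phi(n)$.  Coppersmith, Howgrave-Graham, Nguyen and Shparlinski
\cite{CHNS} showed how to test \Adam's condition $T=uS$ in quasi-linear
time.  This decides isomorphism for those $n$ and $k$ where \Adam's
conjecture holds (see \cite{Dobson,KS}), and there is also a direct test
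for circulants with two generators \cite{NP}.  To our knowledge, the
existence of a polynomial-time test for all $n$ and $k$ was open.  Our
proof uses Muzychuk's criterion; what is new is that we replace the search
through generalized multipliers by a system of linear equations in at most
$k$ integer unknowns.  For cospectrality, the literature contains
constructions and results for special $n$ and $k$, such as
\cite{Brown,ET,MPS}, but we know of no earlier result on its complexity.

Section~\ref{sec cong} solves a problem about simultaneous congruences
which underlies both of our algorithms.  We state Muzychuk's criterion in
Section~\ref{sec muz} and prove Theorem~\ref{thm iso} in
Section~\ref{sec iso}.  Section~\ref{sec roots} contains the facts we need
about sums of roots of unity.  We then prove Theorem~\ref{thm few} in
Section~\ref{sec few} and Theorem~\ref{thm hard} in
Section~\ref{sec many}.  Section~\ref{sec adam} draws consequences for
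the spectral \Adam\ problem, and Section~\ref{sec future} lists some
open questions.


\section{Multipliers and simultaneous congruences}
\label{sec cong}

We begin with notation.  An element of the group ring of a finite abelian
group is written $a=\sum_x a(x)[x]$, and is stored as the list of its
nonzero terms.  A subset is identified with the sum of its elements.  For
an integer $v$ we put $a^{(v)}=\sum_x a(x)[vx]$.  Characters are extended
linearly to the group ring.  With $\zeta=e^{2\pi i/n}$, the characters of
$\Z_n$ are $\chi_r\colon x\mapsto\zeta^{rx}$, and the eigenvalues of
$X(n,S)$ are the numbers
\[
\chi_r(S)=\chi_1(S^{(r)}),\qquad r\in\Z_n.
\]
Given $n$ and $k$, we always write
\[
n=n_0n_1,
\]
where the primes dividing $n_0$ are at most $2k$ and those dividing $n_1$
exceed $2k$.  Trial division finds $n_0$ and its factorization in
polynomial time.  We never factor $n_1$.

Suppose $A$ and $B$ are nonempty subsets of the unit group $\Z_N^\times$.
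The set of units $u$ with $uA=B$ is either empty or a coset of the
stabilizer of $A$.  It has at most $\#B$ elements, and we can list it by
fixing $a\in A$ and trying $u=b/a$ for each $b\in B$.  The next result lets
us solve many such problems at once, subject to congruences among their
solutions.

\begin{proposition}
\label{prop cosets}
Suppose we are given positive integers $N_1,\dots,N_h$, a list of the
elements of a coset $U_i$ of a subgroup of $\Z_{N_i}^\times$ for each $i$,
and a common divisor $D_{ij}$ of $N_i$ and $N_j$ for each $i<j$.  In time
polynomial in the length of these data, one can find $u_i\in U_i$ with
\begin{equation}
\label{eq cong}
u_i\equiv u_j\pmod{D_{ij}}\qquad\text{for all $i<j$},
\end{equation}
or determine that there are none.
\end{proposition}

\begin{proof}
Take an integer unknown $y_{i,u}$ for each $i$ and each $u\in U_i$, and
consider the equations
\begin{equation}
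\label{eq linear}
\sum_{u\in U_i}y_{i,u}=1,\qquad\quad
\sum_{\substack{u\in U_i\\ u\equiv\rho\ (D_{ij})}}y_{i,u}
=\sum_{\substack{u\in U_j\\ u\equiv\rho\ (D_{ij})}}y_{j,u}.
\end{equation}
The first is imposed for every $i$.  The second is imposed for all $i<j$
and every residue $\rho$ mod~$D_{ij}$ represented in $U_i$ or $U_j$.

A solution of (\ref{eq cong}) gives a solution of (\ref{eq linear}), with
$y_{i,u}=1$ for $u=u_i$ and $y_{i,u}=0$ otherwise.  Conversely, given an
integer solution of (\ref{eq linear}), put
\[
u_i=\prod_{u\in U_i}u^{y_{i,u}}\in\Z_{N_i}^\times.
\]
The exponents sum to $1$ and $U_i$ is a coset, so $u_i\in U_i$.  Modulo
$D_{ij}$, each residue $\rho$ has the same total exponent in $u_i$ as in
$u_j$.  Thus (\ref{eq cong}) holds.

A system of linear equations can be solved over $\Z$, or shown to have no
solution, in polynomial time \cite{KB}.  The $u_i$ are then computed by
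repeated squaring.
\end{proof}

\begin{remark}
The tractability of coset constraints over a fixed finite group is due to
Feder and Vardi \cite{FV}, and (\ref{eq linear}) is a form of the affine
relaxation used in constraint satisfaction \cite{BBKO}.  It suits our
purpose because it needs no knowledge of the structure of
$\Z_{N_i}^\times$.
\end{remark}

As a first application we get a weighted form of the test in \cite{CHNS},
with a weaker time bound.  It will be used in Section~\ref{sec few}.

\begin{corollary}
\label{cor prop}
Given $a,b\in\Z[\Z_n]$, one can decide in time polynomial in the input
length whether $b=a^{(u)}$ for some $u\in\Z_n^\times$.
\end{corollary}

\begin{proof}
The elements of order $N$ in $\Z_n$ are the $(n/N)y$ with
$y\in\Z_N^\times$, and units preserve orders.  For each order $N$ occurring
in the support of $a$ or $b$, list as above the set
$U_N\subseteq\Z_N^\times$ of units which carry the terms of order $N$ in
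$a$ to those in $b$, coefficients included.  If some $U_N$ is empty, the
answer is no.  Otherwise each $U_N$ is a coset.  By the Chinese remainder
theorem, elements $u_N\in U_N$ are the reductions of one unit mod~$n$
exactly when $u_N\equiv u_{N'}$ mod $\gcd(N,N')$ for all $N,N'$.  Now apply
Proposition~\ref{prop cosets}.
\end{proof}


\section{Preliminaries on generalized multipliers}
\label{sec muz}

Here we state Muzychuk's criterion and put it in the form we need.  The
definitions are from \cite{Muz}; a short account is in \cite[\S2]{KS}.
We identify $\Z_n$ with the product of the groups $\Z_{p^t}$, where $p^t$
exactly divides $n$.  The \emph{level} of $x\in\Z_n$ at $p$ is the exponent
$j_p(x)$ of $p$ in the order of $x$.

\begin{definition}
A \emph{key} $\kappa$ consists of a sequence of integers
$\kappa_{p,1}\le\dots\le\kappa_{p,t}$ with $0\le\kappa_{p,j}<j$, for each
$p^t$ exactly dividing $n$.  We put $\kappa_{p,0}=0$.  The \emph{cell} of
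$x\in\Z_n$ is the coset through $x$ of the subgroup of order
$\prod_p p^{\kappa_{p,j_p(x)}}$.
\end{definition}

All elements of a cell have the same order, so the cells partition $\Z_n$.
Among the keys for which $S$ is a union of cells there is an entrywise
largest one, called the \emph{key of $S$}.

\begin{definition}
A \emph{generalized multiplier} $m$ for the key $\kappa$ consists of
positive integers $m_{p,1},\dots,m_{p,t}$ coprime to $p$, for each $p^t$
exactly dividing $n$, such that
\begin{equation}
\label{eq adm}
m_{p,j+1}\equiv m_{p,j}\pmod{p^{\,j-\kappa_{p,j+1}}}
\qquad\text{for $1\le j<t$}.
\end{equation}
The associated map $f_m\colon\Z_n\to\Z_n$ acts on the factor $\Z_{p^t}$ by
\[
\sum_{i=0}^{t-1}x_ip^i\longmapsto\sum_{i=0}^{t-1}m_{p,t-i}\,x_ip^i,
\qquad 0\le x_i<p.
\]
\end{definition}

We use the following part of the main theorem of \cite{Muz}.

\begin{theorem}[Muzychuk]
\label{thm muz}
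If $X(n,S)\cong X(n,T)$, then $S$ and $T$ have the same key, and
$f_m(S)=T$ for some generalized multiplier $m$ for this key.
\end{theorem}

The digits in $f_m$ can be avoided.  Let $m*x$ be the result of
multiplying each nonzero component of $x$, say the one at $p$, by
$m_{p,j_p(x)}$.  On the elements of any one order, this is multiplication by
a unit.  Hence $x\mapsto m*x$ is a permutation of $\Z_n$ which permutes the
cells.  The next lemma is essentially in \cite{Muz}.

\begin{lemma}
\label{lem star}
If $S$ is a union of cells, then $f_m$ is an isomorphism from $X(n,S)$ to
$X(n,m*S)$, and $f_m(S)=m*S$.
\end{lemma}

\begin{proof}
We claim that $f_m(x)-f_m(y)$ lies in the cell of $m*(x-y)$.  It is enough
to check this in $\Z_{p^t}$ for $x\ne y$, and we drop the subscript $p$.
If $x-y$ has level $j$, then the lowest $t-j$ digits of $x$ and $y$ agree,
so
\[
f_m(x)-f_m(y)-m_j(x-y)
=\sum_{a=1}^{j}(m_a-m_j)(x_{t-a}-y_{t-a})\,p^{t-a}.
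\]
We must show that each term is divisible by $p^{t-\kappa_j}$.  This is
clear if $a\le\kappa_j$.  If $a>\kappa_j$, then (\ref{eq adm}) gives
$m_a\equiv m_j$ mod $p^{a-\kappa_j}$, since $b-\kappa_{b+1}\ge a-\kappa_j$
for $a\le b<j$.  This proves the claim.

Since $\{0\}$ is a cell, $f_m$ is injective.  Since $m*S$ is a union of
cells, $x-y\in S$ holds exactly when $f_m(x)-f_m(y)\in m*S$.  Taking
$y=0$ gives the last assertion.
\end{proof}

\begin{corollary}
\label{cor crit}
We have $X(n,S)\cong X(n,T)$ if and only if $S$ and $T$ have the same key
and $m*S=T$ for some generalized multiplier $m$ for this key.  For any
such $m$, the map $f_m$ is an isomorphism.
\end{corollary}


\section{Proof of the isomorphism theorem}
\label{sec iso}

In this section we reduce the condition of Corollary~\ref{cor crit} to
Proposition~\ref{prop cosets}.

The digraph $X(n,S)$ has $g=\gcd(n,S)$ connected components, each a copy of
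$X(n/g,S/g)$.  If $\gcd(n,T)\ne g$, the two circulants are not isomorphic.
Otherwise it suffices to compare their components, and an isomorphism $f$
between these extends by $c+gx\mapsto c+gf(x)$ for $0\le c<g$.  So we
assume in this section that $S$ and $T$ each generate $\Z_n$.

\begin{lemma}
\label{lem key}
The key of $S$ is zero at each prime dividing $n_1$, and its entries at
the primes dividing $n_0$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $p^t$ exactly divide $n$.  Some element of $S$ has level $t$ at $p$,
and its cell lies in $S$.  Thus $p^{\kappa_{p,t}}\le k$, which proves the
first assertion.

One can pass between any two points of a cell by changing one component at
a time.  Therefore $S$ is a union of cells exactly when, for all $p$ and
$j\ge1$, the set $S_{p,j}$ of its elements of level $j$ at $p$ is invariant
under adding $n/p^{\kappa_{p,j}}$.  For $p\mid n_0$, find by trial the
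largest $c_j<j$ such that $S_{p,j}$ is invariant under adding $n/p^{c_j}$.
The largest nondecreasing sequence bounded by $(c_j)$ is
$\kappa_{p,j}=\min_{i\ge j}c_i$, so this is the key of $S$ at $p$.
\end{proof}

Let $\kappa$ be the key of $S$.  At a prime $p\mid n_1$, condition
(\ref{eq adm}) says that $m_{p,j}\equiv m_{p,t}$ mod~$p^j$ for all $j$.
Hence on the factor $\Z_{n_1}$ both $f_m$ and $x\mapsto m*x$ are
multiplication by a single unit $z$, and every unit can occur.  We
represent $m$ by $z$ and the integers $m_{p,j}$ with $p\mid n_0$.  From
these data $f_m$ can be evaluated in polynomial time.

Let $\mathcal D$ be the set of orders of elements of $S$.  For
$d\in\mathcal D$, write
\[
d=d_1\prod_{p\mid n_0}p^{j_p}\quad\text{with $d_1\mid n_1$},
\qquad\text{and put}\quad
N_d=d_1\prod_{p\mid n_0}p^{\,j_p-\kappa_{p,j_p}}.
\]
Two elements $(n/d)y$ and $(n/d)y'$ of order $d$ lie in the same cell
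exactly when $y\equiv y'$ mod~$N_d$.  So the cells of elements of order $d$
correspond to the elements of $\Z_{N_d}^\times$.  A generalized multiplier
$m$ acts on them as multiplication by the unit $u_d(m)$ defined by
\[
u_d(m)\equiv z\pmod{d_1},\qquad
u_d(m)\equiv m_{p,j_p}\pmod{p^{\,j_p-\kappa_{p,j_p}}}\quad(j_p\ge1).
\]

We now show that the tuples $(u_d(m))$ are characterized by congruences
between pairs of their entries.  For $p\mid n_0$ and levels $0\le i<j\le t$,
put
\[
e_p(i,j)=e_p(j,i)=\min_{i\le a<j}\,(a-\kappa_{p,a+1}),
\]
and put $e_p(j,j)=j-\kappa_{p,j}$ for every level $j$.  Since the key is
nondecreasing, $0\le e_p(i,j)\le\min(e_p(i,i),e_p(j,j))$.  Thus for
$d,d'\in\mathcal D$ the number
\[
D_{dd'}=\gcd(d_1,d_1')\prod_{p\mid n_0}p^{\,e_p(j_p,j_p')}
\]
divides both $N_d$ and $N_{d'}$.

\begin{lemma}
\label{lem glue}
Let $u_d\in\Z_{N_d}^\times$ for $d\in\mathcal D$.  There is a generalized
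multiplier $m$ with $u_d(m)=u_d$ for all $d$ if and only if
$u_d\equiv u_{d'}$ mod $D_{dd'}$ for all $d,d'$.  In that case such an $m$
can be found in polynomial time.
\end{lemma}

\begin{proof}
By (\ref{eq adm}) we have $m_{p,i}\equiv m_{p,j}$ mod $p^{e_p(i,j)}$ for
$i,j\ge1$, and $e_p(0,j)=0$.  So the congruences are necessary.

Suppose they hold.  Since $S$ generates $\Z_n$, the least common multiple of
the $d_1$ is $n_1$.  The congruences $z\equiv u_d$ mod~$d_1$ are pairwise
compatible, so they determine a unit $z$ mod~$n_1$, which the Euclidean
algorithm finds.

Now fix $p\mid n_0$.  Call a level $j\ge1$ \emph{occupied} if it is the
exponent of $p$ in some $d\in\mathcal D$; the top level $t$ is occupied.
For each occupied $j$, choose one such $d$ and a positive integer $v_j$
representing $u_d$.  Then $p\nmid v_j$ because $p\mid N_d$.  By hypothesis,
the residue of $v_j$ mod $p^{j-\kappa_{p,j}}$ does not depend on the
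choices.  It remains to solve (\ref{eq adm}) with $m_{p,j}=v_j$ at all
occupied levels.

If $i$ is the least occupied level, put $m_{p,a}=v_i$ for $a\le i$.  If
$i<j$ are consecutive occupied levels, choose $b$ with $i\le b<j$ and
$b-\kappa_{p,b+1}=e_p(i,j)$.  Put $m_{p,a}=v_i$ for $i\le a\le b$, and
$m_{p,a}=v_j$ for $b<a\le j$.  Between $i$ and $j$, the only nontrivial
instance of (\ref{eq adm}) is $v_j\equiv v_i$ mod $p^{e_p(i,j)}$, which
holds by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm iso}]
Reduce to the connected case, and compute the keys of $S$ and $T$ by
Lemma~\ref{lem key}.  By Corollary~\ref{cor crit}, we may answer no if the
keys differ, or if the sets of orders of elements of $S$ and $T$ differ.
Otherwise, for $d\in\mathcal D$, let $S_d,T_d\subseteq\Z_{N_d}^\times$
correspond to the cells of elements of order $d$ in $S$ and $T$.  List
\[
U_d=\{u\in\Z_{N_d}^\times: uS_d=T_d\}.
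\]
These lists have at most $k$ elements in total, and $m*S=T$ holds exactly
when $u_d(m)\in U_d$ for every $d$.  If some $U_d$ is empty, answer no.
Otherwise each $U_d$ is a coset.  By Lemma~\ref{lem glue}, a suitable $m$
exists exactly when there are $u_d\in U_d$ with $u_d\equiv u_{d'}$ mod
$D_{dd'}$ for all $d,d'$.  Proposition~\ref{prop cosets} decides this and
finds the $u_d$.  Lemma~\ref{lem glue} then produces $m$, and $f_m$ is the
required isomorphism.
\end{proof}

For example, take the sets $S=\{1,2,5\}$ and $T=\{1,5,6\}$ mod~$8$ from
\cite{ET}, which are not related by a unit.  Both have key $(0,0,1)$.  We
find $N_8=N_4=4$, with $U_8=\{1\}$ and $U_4=\{3\}$.  Since $D_{8,4}=2$, the
digraphs are isomorphic, and the algorithm returns $m=(3,3,1)$.


\section{Short sums of roots of unity}
\label{sec roots}

We now turn to spectra.  An equality between two eigenvalues is a vanishing
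sum with at most $2k$ terms, and in this section we translate it into an
identity in the group ring.  Let $K$ be the field generated by the
$n_0$-th roots of unity.  The first lemma is a variant of Mann's theorem
\cite{Mann}.

\begin{lemma}
\label{lem mann}
Any set of at most $2k$ distinct $n_1$-th roots of unity is linearly
independent over $K$.
\end{lemma}

\begin{proof}
Suppose $\sum c_i\eta_i=0$ is a nontrivial relation.  We may assume that
$|c_1|$ is the largest of the $|c_i|$ and that $\eta_1=1$.  For $i>1$, the
order $o_i$ of $\eta_i$ has a prime factor exceeding $2k$, so
$\phi(o_i)\ge2k$.  Averaging over the Galois group $\Z_{n_1}^\times$ of
$\Q(\zeta)/K$ gives
\[
c_1+\sum_{i>1}c_i\,\frac{\mu(o_i)}{\phi(o_i)}=0.
\]
Hence $|c_1|\le(2k-1)|c_1|/(2k)$, which is absurd.
\end{proof}

Identify $\Z_n$ with $\Z_{n_0}\times\Z_{n_1}$.  Each character has the form
$\psi\times\theta$, and $\chi_1=\psi_1\times\theta_1$ with $\psi_1$ and
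$\theta_1$ faithful.  For $a\in\Z[\Z_n]$, put
\[
a_\psi=\sum_{x=(x_0,x_1)}a(x)\,\psi(x_0)\,[x_1]\in K[\Z_{n_1}],
\]
so that $(\psi\times\theta)(a)=\theta(a_\psi)$.

In a cyclic group of order divisible by the prime $p$, let $J_p$ be the sum
of the elements of the subgroup of order $p$.  A character takes the value
$p$ on $J_p$ if it is trivial on this subgroup, and the value $0$ if not.
Define
\[
E=\prod_{p\mid n_0}(p-J_p)\in\Z[\Z_n].
\]
Then $(\psi\times\theta)(E)$ is positive if $\psi$ is faithful, and is zero
otherwise.

\begin{lemma}
\label{lem E}
If $a\in\Z[\Z_n]$ has at most $2k$ terms, then $\chi_1(a)=0$ if and only
if $Ea=0$.
\end{lemma}

\begin{proof}
If $Ea=0$ then $\chi_1(a)=0$, since $\chi_1(E)\ne0$.  If $\chi_1(a)=0$,
then $a_{\psi_1}=0$ by Lemma~\ref{lem mann}.  Applying automorphisms of $K$
to the coefficients gives $a_\psi=0$ for every faithful $\psi$.  So every
character vanishes on $E$ or on $a$, and $Ea=0$.
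\end{proof}

Although $E$ can have exponentially many terms, the lemma yields a quick
proof of a result of Cheng, Tarasov and Vyalyi \cite{CTV}.

\begin{corollary}
\label{cor zero}
Given $a\in\Z[\Z_n]$ with at most $2k$ terms, one can decide whether
$\chi_1(a)=0$ in time polynomial in $k$ and the input length.
\end{corollary}

\begin{proof}
The coefficient of $[0]$ in $Eaa^{(-1)}$ is
\[
\sum_{x,y}a(x)a(y)E(y-x)=\frac1n\sum_\chi\chi(E)\,|\chi(a)|^2.
\]
The right side vanishes exactly when $Ea=0$.  The left side has at most
$4k^2$ nonzero terms, each easy to compute.  Indeed, if $g$ has order $o$,
then $E(g)=0$ unless $o$ is a squarefree divisor of $n_0$, in which case
$E(g)=\mu(o)\prod_{p\mid n_0,\,p\nmid o}(p-1)$.
\end{proof}


\section{The case of few small primes}
\label{sec few}

In this section we prove Theorem~\ref{thm few}.  When $n$ has no small
prime factors, Mann's theorem forces two equal eigenvalues to agree term
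by term.  Wiedemann and Zieve \cite[\S7]{WZ} use this argument for the
autocorrelation matrices of sparse circulants; see also \cite{MPS}.  We
apply it to the factor $\Z_{n_1}$, with coefficients in $K$.

\begin{proposition}
\label{prop restrict}
The circulants $X(n,S)$ and $X(n,T)$ are cospectral if and only if the
multisets of values $\chi_r(S)$ and $\chi_r(T)$, taken over all $r\in\Z_n$
coprime to $n_1$, are equal.
\end{proposition}

\begin{proof}
The eigenvalues of $X(n,S)$ are the numbers $\theta_1(S_\psi^{(v)})$,
where $\psi$ is a character of $\Z_{n_0}$ and $v\in\Z_{n_1}$.  Those with
$r$ coprime to $n_1$ are those for which $v$ is a unit.  For
$f\in K[\Z_{n_1}]$, put
\[
\Delta(f)=\#\{(\psi,v):S_\psi^{(v)}=f\}-\#\{(\psi,v):T_\psi^{(v)}=f\},
\]
and define $\delta(f)$ in the same way with $v$ restricted to units.  By
Lemma~\ref{lem mann}, $\theta_1$ is injective on elements of $K[\Z_{n_1}]$
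with at most $k$ terms.  So we must show that $\Delta=0$ if and only if
$\delta=0$.

Each element of $\Z_{n_1}$ can be written in exactly $\phi(n_1)$ ways as
$uv$ with $u$ a unit.  Hence
\begin{equation}
\label{eq delta}
\phi(n_1)\,\Delta(f)=\sum_{(g,v)\colon g^{(v)}=f}\delta(g),
\end{equation}
and $\delta=0$ implies $\Delta=0$.

Suppose $\delta\ne0$.  Let $H_f$ denote the subgroup generated by the
support of $f$, and choose $f$ with $\delta(f)\ne0$ and $\#H_f$ maximal.
If $\delta(g)\ne0$ and $g^{(v)}=f$, then $H_f\subseteq vH_g$, so maximality
forces $v$ to be coprime to $\#H_g$.  Then $v$ acts on $H_g$ in the same way
as some unit $u$ mod~$n_1$.  Thus $f=g^{(u)}$, and so $\delta(g)=\delta(f)$.
Every nonzero term on the right of (\ref{eq delta}) therefore equals
$\delta(f)$, and $(g,v)=(f,1)$ gives one such term.  Hence $\Delta(f)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm few}]
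A residue $r$ is coprime to $n_1$ exactly when $d=\gcd(r,n)$ divides $n_0$.
There are $\phi(n_0/d)\phi(n_1)$ residues $r$ with a given such $d$, and the
corresponding values $\chi_r(S)$ run through the Galois conjugates of
$\chi_d(S)$, each equally often.  By Proposition~\ref{prop restrict}, the
circulants are cospectral if and only if
\begin{equation}
\label{eq classes}
\sum_{\substack{d\mid n_0\\ \chi_d(S)\in\mathcal C}}\phi(n_0/d)=
\sum_{\substack{d\mid n_0\\ \chi_d(T)\in\mathcal C}}\phi(n_0/d)
\end{equation}
for every Galois orbit $\mathcal C$ in $\Q(\zeta)$.

There are at most $(1+\log_2n)^\omega$ divisors of $n_0$.  So to check
(\ref{eq classes}) it suffices to test whether $\chi_1(a)$ and $\chi_1(b)$
are conjugate, where $a$ and $b$ are among the $S^{(d)}$ and $T^{(d)}$.
They are conjugate exactly when $\chi_1(a^{(u)}-b)=0$ for some unit $u$.
By Lemma~\ref{lem E}, and since $E^{(u)}=E$, this equation is equivalent to
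$(Ea)^{(u)}=Eb$.  The element $E$ has at most $(2k)^\omega$ terms, so we can
expand $Ea$ and $Eb$ and apply Corollary~\ref{cor prop} within the stated
time.
\end{proof}


\section{The case of many small primes}
\label{sec many}

In this section we prove Theorem~\ref{thm hard}.  Call a Boolean circuit
\emph{balanced} if it outputs $1$ on exactly half of its inputs.  It is
standard that recognizing balanced circuits is $\CP$-complete
(cf.\ \cite{Wagner}).  Indeed, on a given instance, two $\shP$ functions
count the satisfying inputs of two circuits $C_0,C_1$ in the same
variables.  The counts agree exactly when the circuit sending $(0,x)$ to
$C_0(x)$ and $(1,x)$ to $1-C_1(x)$ is balanced.

We will turn any circuit into two circulants which are cospectral exactly
when the circuit is balanced.  The first step is a general construction of
pairs of circulants.  It uses two familiar facts: the new eigenvalues of a
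double cover are those of a signed graph \cite{BL}, and the only switching
invariant of a signed cycle is the product of its signs \cite{Zas}.

Call a group ring element $G$ \emph{symmetric} if $G^{(-1)}=G$, and
\emph{flat} if its coefficients lie in $\{0,1,-1\}$.  Let $\Gamma$ be a
cyclic group of odd order, and let $G_1,\dots,G_M\in\Z[\Gamma]$ be nonzero,
flat and symmetric, with $M\ge3$.  Choose distinct odd primes
$\ell_1,\dots,\ell_M$ not dividing $\#\Gamma$.  Let $x_j$ generate
$\Z_{\ell_j}$, and put $R_j=[x_j]-[-x_j]$, with subscripts read mod~$M$.
In the group ring of $\Gamma\times\prod_j\Z_{\ell_j}$, define
\[
F^\pm=\sum_{j=1}^{M-1}G_jR_jR_{j+1}\ \pm\ G_MR_MR_1.
\]
The $M$ summands have disjoint supports, since a term of the $j$-th summand
has nonzero coordinate in $\Z_{\ell_i}$ just for $i=j$ and $i=j+1$.  So
$F^+$ and $F^-$ are flat and symmetric, and they have the same support,
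which omits $0$.  The group $\Z_2\times\Gamma\times\prod_j\Z_{\ell_j}$ is
cyclic, say of order $n$.  In it we take
\[
S^\pm=\{(0,y):F^\pm(y)=1\}\cup\{(1,y):F^\pm(y)=-1\}.
\]
Then $X^\pm=X(n,S^\pm)$ are undirected circulants of the same valency.

For a character $\chi$ of $\Gamma$, let
$g(\chi)=(\chi(G_1),\dots,\chi(G_M))$, which lies in $\R^M$ by symmetry.
For $g\in\R^M$, write $|g|=(|g_1|,\dots,|g_M|)$ and $\pi(g)=g_1\cdots g_M$.

\begin{lemma}
\label{lem cycle}
With $\chi$ running over characters of $\Gamma$, the following hold.
\begin{enumerate}
\item If $\sum_{\chi\colon|g(\chi)|=b}\sgn\pi(g(\chi))=0$ for every
$b\in\R_{>0}^M$, then $X^+$ and $X^-$ are cospectral.
\item If $X^+$ and $X^-$ are cospectral, then $\sum_\chi\pi(g(\chi))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A character which is trivial on $\Z_2$ takes the same value on $S^+$ and
$S^-$.  The remaining eigenvalues of $X^\pm$ are the character values of
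$F^\pm$.  So $X^+$ and $X^-$ are cospectral exactly when a uniformly random
character $\chi\times\eta$ of $\Gamma\times\prod_j\Z_{\ell_j}$ has the same
distribution of values on $F^+$ as on $F^-$.

The random variables $\rho_j=\eta(R_j)$ are independent, each $\rho_j$ has
the same distribution as $-\rho_j$, and $\rho_j^2$ has mean $-2$.  For
$g\in\R^M$, let $\nu_g$ be the distribution of $\sum_jg_j\rho_j\rho_{j+1}$,
and let $g'$ be $g$ with its last entry negated.  Then $X^+$ and $X^-$ are
cospectral exactly when
\begin{equation}
\label{eq nu}
\sum_\chi\bigl(\nu_{g(\chi)}-\nu_{g(\chi)'}\bigr)=0.
\end{equation}
Replacing $\rho_j$ by $-\rho_j$ shows that $\nu_g$ is unchanged when
$g_{j-1}$ and $g_j$ are both negated.  Hence it is unchanged when any even
number of entries are negated.  If $\pi(g)=0$, we may include a zero entry
among these, so $\nu_g=\nu_{g'}$.  If $\pi(g)\ne0$ and $b=|g|$, then
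$\nu_g-\nu_{g'}=\sgn\pi(g)\cdot(\nu_b-\nu_{b'})$.  This proves (1).

For (2), expand the $M$-th moment of $\nu_g$.  A monomial
$\prod g_j^{a_j}$ with $\sum a_j=M$ contributes only if each $a_{j-1}+a_j$
is even.  Then either all $a_j$ are even, or all are odd and so equal $1$.
Thus the $M$-th moments of $\nu_g$ and $\nu_{g'}$ differ by
$2\cdot M!\,(-2)^M\pi(g)$.  Now take $M$-th moments in (\ref{eq nu}).
\end{proof}

The lemma lets us ignore every character which vanishes on some $G_j$.
We next choose elements whose surviving characters encode the computations
of a circuit.  Encoding truth values by the prime factors of the order of a
root of unity is an idea of Plaisted \cite{Pla}.  Since we need exact
counts, we use four primes for each truth value, chosen so that true and
false are encoded equally often.

\begin{lemma}
\label{lem circuit}
Given a circuit $C$, one can construct in polynomial time a product
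$\Gamma_0$ of groups $\Z_p$ for distinct odd primes $p$, nonzero symmetric
elements $H_1,\dots,H_L\in\Z[\Gamma_0]$, and positive integers
$b_1,\dots,b_L$ and $W$, such that $\chi(H_j)\in\{0,\pm b_j\}$ for every
character $\chi$ of $\Gamma_0$, and
\[
\sum_\chi\,\sgn\prod_{j=1}^L\chi(H_j)=W\sum_x(-1)^{C(x)}.
\]
The primes and the coefficients of the $H_j$ are bounded in absolute value
by a polynomial in the size of $C$.
\end{lemma}

\begin{proof}
We may assume that $C$ consists of NAND gates with two inputs.  Let $h$ be
the number of its nodes, meaning inputs and gates.  By Chebyshev's bound
there is an integer $B=O(h^2)$ with at least $4h+3\sqrt B$ odd primes up to
$B$.  Any set of at least $3\sqrt B$ integers in $[1,B]$ has more than $2B$
two-element subsets.  Two of these have the same sum, and they must be
disjoint.  So we can greedily assign to each node $w$ four odd primes up to
$B$ satisfying
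\[
p_{w,1}+p_{w,2}=p_{w,3}+p_{w,4},
\]
with all $4h$ primes distinct.  Let $\Gamma_w=\prod_i\Z_{p_{w,i}}$ and
$\Gamma_0=\prod_w\Gamma_w$.

Suppose a character is nontrivial on exactly one of the four factors
$\Z_{p_{w,i}}$.  We say that it \emph{encodes} $0$ at $w$ if $i\in\{1,2\}$,
and $1$ if $i\in\{3,4\}$.  Other characters encode nothing at $w$.  Each of
the two bits is encoded by exactly $W_w=p_{w,1}+p_{w,2}-2$ characters of
$\Gamma_w$.  Put
\begin{gather*}
I_{w,i}=(p_{w,i}-J_{p_{w,i}})\prod_{i'\ne i}J_{p_{w,i'}},\\
Y_{w,0}=I_{w,1}+I_{w,2},\qquad Y_{w,1}=I_{w,3}+I_{w,4}.
\end{gather*}
Then $\chi(Y_{w,\beta})$ equals $\#\Gamma_w$ if $\chi$ encodes $\beta$ at
$w$, and equals $0$ otherwise.  Let the $H_j$ be the following elements:
\begin{itemize}
\item $Y_{w,0}+Y_{w,1}$, for each node $w$;
\item $\sum_{\alpha,\beta\in\{0,1\}}Y_{u,\alpha}Y_{v,\beta}
Y_{w,1-\alpha\beta}$, for each gate $w$ with inputs $u$ and $v$;
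\item $Y_{o,0}-Y_{o,1}$, where $o$ is the output node.
\end{itemize}
Each is nonzero and symmetric, and its nonzero character values have a
fixed absolute value $b_j\le B^{12}$.  By Fourier inversion its coefficients
are at most $B^{12}$ in absolute value.  It is supported on a subgroup of
order at most $B^{12}$, so it can be written out in polynomial time.

A character is nonzero on all the $H_j$ exactly when it encodes, at every
node, the value of that node on some input $x$.  In that case the product of
the $\chi(H_j)$ has sign $(-1)^{C(x)}$.  Each $x$ arises from exactly
$W=\prod_wW_w$ characters.
\end{proof}

The $H_j$ are not flat, and it remains to correct this.

\begin{proof}[Proof of Theorem~\ref{thm hard}]
We first show that the problem is in $\CP$.  Let $a_\lambda$ and
$b_\lambda$ be the multiplicities of $\lambda$ as an eigenvalue of $X(n,S)$
and $X(n,T)$.  The circulants are cospectral exactly when
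\[
\sum_\lambda a_\lambda^2+\sum_\lambda b_\lambda^2
=2\sum_\lambda a_\lambda b_\lambda.
\]
The last sum counts the pairs $(r,r')\in\Z_n^2$ with
$\chi_1(S^{(r)}-T^{(r')})=0$, and the other two have similar descriptions.
By Corollary~\ref{cor zero}, both sides are functions in $\shP$.

For hardness, apply Lemma~\ref{lem circuit} to a circuit $C$.  Let $c$ be
the largest absolute value of a coefficient of any $H_j$.  Write
$H_j=\sum_{i=1}^cH_{j,i}$, where $H_{j,i}(y)=\sgn H_j(y)$ if
$|H_j(y)|\ge i$, and $H_{j,i}(y)=0$ otherwise.  Each $H_{j,i}$ is flat and
symmetric.  Let $q_1,\dots,q_c$ be the first $c$ primes exceeding $3$ which
do not divide $\#\Gamma_0$.  Let $y_i$ generate $\Z_{q_i}$, and put
$\Gamma=\Gamma_0\times\prod_i\Z_{q_i}$ and $M=L+2c$.  For $1\le j\le L$ and
$1\le i\le c$, define
\begin{gather*}
G_j=\sum_{i=1}^c(1-J_{q_i})H_{j,i},\\
G_{L+2i-1}=G_{L+2i}=[y_i]+[-y_i]-[2y_i]-[-2y_i].
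\end{gather*}
The element $1-J_{q_i}$ is minus the sum of the nonzero elements of
$\Z_{q_i}$, and these sets are disjoint for different $i$.  So all of
$G_1,\dots,G_M$ are nonzero, flat and symmetric.  Form $X^\pm$ from them,
taking the $\ell_j$ to be the first $M$ unused odd primes.  Then $n$ is a
product of polynomially many distinct primes of polynomial size, and the
valency is polynomially bounded.  By the Chinese remainder theorem we can
write down $S^\pm\subseteq\Z_n$ in polynomial time.

We claim that $X^+$ and $X^-$ are cospectral if and only if $C$ is
balanced.  Let $\chi=\chi_0\times\chi'$ be a character of
$\Gamma_0\times\prod_i\Z_{q_i}$.  If $\xi=\chi'(y_i)$, then
$\chi(G_{L+2i})=0$ exactly when $\xi^2=\xi^{\pm1}$, which means $\xi=1$
because $q_i>3$.  So $\pi(g(\chi))=0$ unless $\chi'$ is nontrivial on every
$\Z_{q_i}$.  Fix a $\chi'$ which is nontrivial on every $\Z_{q_i}$.  Then
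$\chi(1-J_{q_i})=1$, so $\chi(G_j)=\chi_0(H_j)$ for $j\le L$.  The other
entries of $g(\chi)$ do not depend on $\chi_0$, and their product is
positive since they are nonzero and come in equal pairs.  Hence all
$\chi_0$ with $\pi(g(\chi))\ne0$ give the same vector $|g(\chi)|$, and
\[
\sum_{\chi_0}\sgn\pi(g(\chi))=W\sum_x(-1)^{C(x)}.
\]
If $C$ is balanced, part (1) of Lemma~\ref{lem cycle} now shows that
$X^+$ and $X^-$ are cospectral.  If $C$ is not balanced, then
$\sum_\chi\pi(g(\chi))$ is a positive multiple of the nonzero number
$\sum_x(-1)^{C(x)}$, and part (2) shows that they are not.

Finally we check that $X^\pm$ are connected.  Since $n$ is squarefree, it is
enough that each prime factor of $n$ divides the order of some element of
$S^\pm$.  This holds for $2$ because $F^\pm$ has a negative coefficient, and
it is clear for the $\ell_j$ and $q_i$.  For $p=p_{w,i}$, the element
$H_j=Y_{w,0}+Y_{w,1}$ vanishes at the trivial character, but not at a
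character which is nontrivial on $\Z_p$ alone.  So some term of $H_j$ has
nonzero coordinate in $\Z_p$, and the same is then true of $G_j$ and
$S^\pm$.
\end{proof}


\section{Consequences for the spectral \Adam\ problem}
\label{sec adam}

The spectral \Adam\ problem asks when cospectrality of $X(n,S)$ and
$X(n,T)$ forces $T=uS$ for a unit $u$.  This holds for prime $n$ \cite{ET}
and fails in general; see \cite{Brown,MPS} and the survey \cite[\S4.2]{LZ}.
Our construction gives a new family of examples where it fails.

\begin{proposition}
For every balanced circuit, the graphs $X^+$ and $X^-$ in the proof of
Theorem~\ref{thm hard} are cospectral but not isomorphic.
\end{proposition}

\begin{proof}
We have shown that they are cospectral.  Since $n$ is squarefree, every
$f_m$ is multiplication by a unit.  So by Theorem~\ref{thm muz}, an
isomorphism would give a unit $u$ with $(F^+)^{(u)}=F^-$.  Units preserve
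the set of nonzero coordinates of an element, so this equation holds
summand by summand.  Comparing supports gives $R_j^{(u)}=\sigma_jR_j$ with
$\sigma_j=\pm1$.  Hence $G_j^{(u)}=\tau_jG_j$, where
$\tau_j=\sigma_j\sigma_{j+1}$ for $j<M$ and $\tau_M=-\sigma_M\sigma_1$.
Thus $\prod\tau_j=-1$.

On the other hand, $u$ fixes every $J_p$.  It therefore fixes each $H_j$,
each $H_{j,i}$, and each $G_j$ with $j\le L$.  The remaining $G_j$ come in
equal pairs, so $\prod\tau_j=1$, a contradiction.
\end{proof}

Muzychuk repaired \Adam's conjecture by enlarging the set of multipliers.
One might hope to repair the spectral version in the same way, with a
family of explicit transformations which accounts for all cospectral pairs.
Theorem~\ref{thm hard} rules out any such family whose members have short
descriptions and can be checked efficiently, under the usual complexity
hypothesis.

\begin{corollary}
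If cospectrality of circulants lies in the polynomial hierarchy, then the
hierarchy collapses.  In particular, unless it collapses, neither
cospectrality nor its failure always has a certificate which can be
verified in time polynomial in $k$ and $\log n$.
\end{corollary}

\begin{proof}
A nondeterministic machine can guess the value of a $\shP$ function and
confirm it with one query to a $\CP$-complete problem.  So if cospectrality
lies in $\Sigma_i^{\mathsf P}$, then
$\mathsf P^{\shP}\subseteq\Sigma_{i+1}^{\mathsf P}$.  By Toda's theorem
\cite{Toda}, $\mathsf P^{\shP}$ contains the whole hierarchy.
\end{proof}


\section{Further questions}
\label{sec future}

Our isomorphism test compares two circulants but does not select a
representative of each isomorphism class.  Can a canonical set $S$ be
computed in polynomial time?  It would also be of interest to know whether
the test can be made quasi-linear, like the test in \cite{CHNS}.

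The graphs in Section~\ref{sec many} rely on the irrational character
values of the $R_j$.  We do not know the complexity of cospectrality for
circulants whose eigenvalues are all integers.

\end{document}
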